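\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\ii}{{\rm i}}
\newcommand{\di}{{\rm d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tth}{\mathtt h}
\newcommand{\tc}{\mathtt c}
\newcommand{\tk}{\mathtt k}
\newcommand{\tw}{\mathtt w}
\newcommand{\tG}{\mathtt G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
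\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\wD}{\widetilde\Delta}

\begin{document}
\title{\bf A short proof of almost global existence for\\ gravity-capillary water waves with constant vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
Berti, Maspero and Murgante proved that, for almost every surface tension, space periodic gravity-capillary water waves with constant vorticity and initial size $\e$ keep size $O(\e)$ up to times $\e^{-N-1}$, for every $N$. We give a short proof of this theorem which uses neither paradifferential calculus nor nonlinear changes of the unknown. The frequencies are split at a small negative power of $\e$. Below this threshold a finite dimensional Birkhoff normal form is enough. Above it we pair the solution with WKB solutions of the adjoint linearized equation. These pairings are almost constant in time, and they control the Sobolev norm without loss of derivatives.

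\tableofcontents

\section{Introduction and main result}

A two dimensional perfect fluid of constant vorticity $\gamma\in\R$ occupies the region $-\tth<y<\eta(t,x)$, $x\in\T:=\R/2\pi\Z$, where $\tth\in(0,+\infty]$ is the depth. Its velocity is $(-\gamma y,0)+\nabla\Phi$, with $\Phi$ harmonic and $\Phi_y\to0$ as $y\to-\tth$. Let $\psi$ be the trace of $\Phi$ on the surface and let $G(\eta)\psi:=(\Phi_y-\eta_x\Phi_x)|_{y=\eta}$ be the Dirichlet-Neumann operator. With gravity $g>0$ and surface tension $\kappa>0$, the equations of motion are
\begin{equation}\label{WW}
\left\{\begin{aligned}
\pa_t\eta&=G(\eta)\psi+\gamma\eta\eta_x\\
\pa_t\psi&=-g\eta-\frac{\psi_x^2}2+\frac{(G(\eta)\psi+\eta_x\psi_x)^2}{2(1+\eta_x^2)}
+\kappa\Big(\frac{\eta_x}{\sqrt{1+\eta_x^2}}\Big)_x+\gamma\eta\psi_x+\gamma\pa_x^{-1}G(\eta)\psi\,.
\end{aligned}\right.
\end{equation}
The profile $\eta$ lies in a Sobolev space $H_0^\sigma$ of functions with zero mean. The potential $\psi$ lies in a Sobolev space $\dot H^\sigma$ of functions modulo constants, which we identify with $H_0^\sigma$. By \cite{Zak,CrSu,CIP,Wh}, the unknown $u=(\eta,\psi)$ solves the Hamiltonian system
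\begin{equation}\label{Ham}
\pa_tu=X(u):=J_\gamma\nabla H(u)\,,\qquad
J_\gamma:=\begin{pmatrix}0&{\rm Id}\\-{\rm Id}&\gamma\pa_x^{-1}\end{pmatrix},
\end{equation}
\[
H(u):=\int_\T\Big(\frac12\psi\,G(\eta)\psi+\frac g2\eta^2+\kappa\big(\sqrt{1+\eta_x^2}-1\big)-\frac\gamma2\psi_x\eta^2+\frac{\gamma^2}6\eta^3\Big)\di x\,.
\]
The vector field $X$ commutes with translations in $x$. The purpose of this paper is a new proof of the main result of \cite{BMM}.

\begin{theorem}\label{main}{\bf (Almost global existence)}
Fix $g>0$, $\tth\in(0,+\infty]$ and $\gamma\in\R$. There is a set $\cK\subset(0,+\infty)$ of measure zero with the following property. For every $\kappa\in(0,+\infty)\setminus\cK$ and $N\in\N_0$ there is $s_0$, and for every $s\ge s_0$ there are $\e_0,C>0$, such that, if $0<\e<\e_0$ and
\[
\|\eta_0\|_{H_0^{s+\frac14}}+\|\psi_0\|_{\dot H^{s-\frac14}}<\e\,,
\]
then \eqref{WW} has a unique classical solution
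\[
(\eta,\psi)\in C^0\big([-T_\e,T_\e],H_0^{s+\frac14}(\T,\R)\times\dot H^{s-\frac14}(\T,\R)\big)\,,\qquad T_\e:=\e^{-N-1}\,,
\]
with initial datum $(\eta_0,\psi_0)$. It satisfies $\|\eta(t)\|_{H_0^{s+\frac14}}+\|\psi(t)\|_{\dot H^{s-\frac14}}\le C\e$ for $|t|\le T_\e$.
\end{theorem}

Three comments place the result and its proof in context.
\\[1mm]
1. {\sc Earlier results.}
Lifespans of order $\e^{-2}$ were obtained in \cite{IT} for gravity waves with constant vorticity and in \cite{BFF} for irrotational gravity-capillary waves. A lifespan of order $\e^{-3}$ was obtained in \cite{BFP} for pure gravity waves in deep water. Berti and Delort \cite{BD} reached any power of $\e$ for $\gamma=0$ and data even in $x$, using reversibility. The general case is due to Berti, Maspero and Murgante \cite{BMM}. Their proof, which is the one described in the survey \cite{Ber}, is the only previous one that we know.
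\\[1mm]
2. {\sc Comparison with \cite{BMM}.}
In \cite{BMM} the equations are paralinearized, with symbols expanded in homogeneous terms, and are reduced to constant coefficients. The reduction destroys the Hamiltonian structure, which is restored by a Darboux corrector at each step of an infinite dimensional Birkhoff normal form. None of these constructions appears below. In exchange, we do not obtain the paradifferential normal form or the Darboux theorem of \cite{BMM}, which have an interest of their own.
\\[1mm]
3. {\sc What is assumed.}
About water waves we only quote the formulation \eqref{Ham}, the shape derivative \eqref{shape} of $G(\eta)$ and the linear coordinates \eqref{zj}. The estimates for $G(\eta)$, local existence and the non-resonance conditions are all proved here.

\subsection*{Ideas of proof and plan of the paper}

We split the frequencies at $M=\e^{-\vartheta}$, where $\vartheta=\vartheta(N)>0$ is small and does not depend on $s$.
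\\[1mm]
1. {\sc High frequencies (Section \ref{sec:high}).}
Near a large frequency $\lambda$, the solution satisfies the equation linearized at $u(t)$, up to a negligible error. This is the principle behind Bony's paralinearization \cite{Bony}; here it follows from Taylor's formula. On positive frequencies $G(\eta)$ equals $-\ii\pa_x$ up to a smoothing operator, so the linearized equation reduces to a scalar \emph{differential} equation. We solve it to any order by the ansatz $e^{\ii S}$ of geometric optics \cite{Lax}. A conservation law prevents these approximate solutions from growing, and they obey an approximate Parseval identity. It follows that, for any $q$ and for $s$ large, the frequencies above $M$ do not grow up to time $M^q$. No condition on $\kappa$ is needed.

This step is modelled on the bounds $t^{\epsilon}$ for Sobolev norms of linear equations on the circle \cite{Bou,Mon}. The first two terms of our phase correspond to the change of variable and to the flow of order $1/2$ used in \cite{AB,BM,BD,BMM}.
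\\[1mm]
2. {\sc Low frequencies (Section \ref{sec:low}).}
We truncate $H$ at frequency $M^4$ and construct formal integrals close to the super-actions of \cite{BG,BMM}. Small divisors and derivatives in the nonlinearity cost a fixed power of $M$, which is harmless for $\vartheta$ small. The use of such a cut-off for quasi-linear equations, water waves included, is due to Bambusi \cite{Bam2,Bam3}. For semilinear equations, low super-actions are controlled separately from the high frequencies in \cite{BeG,BBGI}.
\\[1mm]
3. {\sc Conclusion (Section \ref{sec:proof}).}
Since $q$ may be chosen after $\vartheta$, the two estimates together cover all frequencies up to time $\e^{-N-1}$. To our knowledge this combination, and the use of WKB test functions for the nonlinear problem, are new.

Section \ref{sec:fun} collects the properties of $X$. Appendices \ref{app:loc} and \ref{app:nr} deal with local existence and small divisors.

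\smallskip
\noindent{\bf Notation.}
We write $\la f,\tilde f\ra:=\int_\T f\cdot\overline{\tilde f}\,\di x$ and $f_j:=\la f,e^{\ii jx}\ra/\sqrt{2\pi}$. The mean of $f$ is $\la f\ra_x$. We set $D:=-\ii\pa_x$, and $\pa_x^{-1}$ is the multiplier $1/(\ii j)$, equal to zero on constants. The space $\cH^\sigma:=H_0^{\sigma+\frac14}(\T,\R)\times H_0^{\sigma-\frac14}(\T,\R)$ has the norm
\[
\|u\|_\sigma^2:=\sum_{j\ne0}|j|^{2\sigma}\big(|j|^{\frac12}|\eta_j|^2+|j|^{-\frac12}|\psi_j|^2\big)\,.
\]
The projector on the frequencies $|j|\le L$ is $\Pi_L$, and $\Pi_L^\perp:={\rm Id}-\Pi_L$. A map is \emph{analytic} if it is the sum of a norm convergent power series in a ball centered at the origin; we always work in a smaller ball, where each derivative is bounded. The constants in $\lesssim$, $\sim$ and $O(\cdot)$ may depend on $g,\tth,\gamma,\kappa$ and on fixed exponents such as $s$. They never depend on the solution, on its bound $R$, on time, or on frequencies and cut-offs.

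\section{Functional setting}\label{sec:fun}

\subsection{The Dirichlet-Neumann operator}

The analyticity of $G(\eta)$ goes back to \cite{CM}, and it is known that $G(\eta)-|D|$ is smoothing, see e.g.\ \cite{BM}. The form that we need follows from Cauchy's formula.

\begin{lemma}\label{DN}{\bf (Dirichlet-Neumann operator)}
For every $\sigma\ge3$ the map $\eta\mapsto\cR(\eta):=G(\eta)-|D|$ is analytic from $H^\sigma$ to the space of bounded operators $H^1\to H^{\sigma-\frac32}$.
\end{lemma}

\begin{proof}
By density we may take $\psi$ smooth. In the variable $\tw=e^{y+\ii x}$ the surface is the curve $\tw(x)=e^{\eta(x)+\ii x}$, and $F:=2\pa_\tw\Phi$ is holomorphic. On the curve,
\[
F(\tw(x))\tw'(x)=(\Phi_y-\ii\Phi_x)(\eta_x+\ii)=\psi_x+\ii G(\eta)\psi=:\mu(x)\,,
\]
and $\mu$ has zero mean by the divergence theorem. If $\tth<\infty$, extend $\Phi$ evenly across the bottom. The reflected surface is $\tw_*(x)=e^{-2\tth-\eta(x)+\ii x}$, and on it $F(\tw_*)\tw_*'=\bar\mu$. If $\tth=\infty$, then $\Phi$ extends harmonically to $\tw=0$ and we set $\tw_*:=0$. The Cauchy-Plemelj formula gives
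\[
\mu(x)=\frac\ii\pi\,{\rm p.v.}\!\int_\T\frac{\tw'(x)\mu(x')}{\tw(x)-\tw(x')}\,\di x'-\frac\ii\pi\int_\T\frac{\tw'(x)\overline{\mu(x')}}{\tw(x)-\tw_*(x')}\,\di x'\,.
\]
Up to functions of $x$ alone, which do not contribute, the two kernels are $\frac12\cot\frac{x-x'}2+k_1$ and $k_2$, where
\[
k_1:=\pa_x\log\frac{\tw(x)-\tw(x')}{e^{\ii x}-e^{\ii x'}}\,,\qquad k_2:=\pa_x\log\Big(1-\frac{\tw_*(x')}{\tw(x)}\Big)\,.
\]
Let $K_1,K_2$ be the operators with kernels $\frac1\pi{\rm Re}(k_1-k_2)$ and $\frac1\pi{\rm Im}(k_1+k_2)$. Taking imaginary parts we find
\begin{equation}\label{BIE}
({\rm Id}+K_2)\,G(\eta)\psi=|D|\psi+K_1\psi_x\,.
\end{equation}
The quotient $(e^{\ii nx}-e^{\ii nx'})/(e^{\ii x}-e^{\ii x'})$ is, up to sign, a sum of $|n|$ distinct exponentials $e^{\ii(jx+lx')}$ with $j+l=n-1$ and $|j|,|l|\le|n|$. Hence $f\mapsto(f(x)-f(x'))/(e^{\ii x}-e^{\ii x'})$ is bounded from $H^\sigma(\T)$ to the algebra $H^{\sigma-\frac12}(\T^2)$. Therefore $k_1,k_2\in H^{\sigma-\frac32}(\T^2)$, and so $K_1,K_2:L^2\to H^{\sigma-\frac32}$, depend analytically on $\eta\in H^\sigma$. At $\eta=0$ the operator $K_2$ is $e^{-2\tth|D|}$ on functions with zero mean and vanishes on constants. Thus ${\rm Id}+K_2$ is invertible on $L^2$ for small $\eta$, and \eqref{BIE} gives
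$\cR(\eta)=K_1\pa_x-K_2({\rm Id}+K_2)^{-1}(|D|+K_1\pa_x)$.
\end{proof}

\subsection{The vector field and its linearization}

\begin{lemma}\label{X}{\bf (Vector field)}
For every $\sigma\ge3$ the map $X$ is analytic from $\cH^\sigma$ to $\cH^{\sigma-\frac32}$. If $\|u\|_3$ is small and $\Lambda\ge L\ge1$, then
\begin{equation}\label{exp}
\|\Pi_\Lambda^\perp X(\Pi_Lu)\|_{\frac32}\lesssim2^{-\Lambda/L}\|u\|_3\,.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{DN}, $u\mapsto G(\eta)\psi$ is analytic from $\cH^\sigma$ to $H^{\sigma-\frac54}$. The first claim follows from \eqref{WW} and the algebra property of Sobolev spaces. Expand $X=\sum_{k\ge1}X_k$ in homogeneous terms, with $\|X_k(u)\|_{3/2}\le(C\|u\|_3)^k$. By translation invariance, $X_k(\Pi_Lu)$ has no frequency larger than $kL$. Summing over $k>\Lambda/L$ gives \eqref{exp}.
\end{proof}

Along a small smooth solution $u(t)$ we set
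\begin{gather*}
B:=\frac{G(\eta)\psi+\eta_x\psi_x}{1+\eta_x^2}\,,\qquad V:=\psi_x-B\eta_x\,,\qquad V_\gamma:=V-\gamma\eta\,,\\
D_t:=\pa_t+V_\gamma\pa_x\,,\qquad a:=g+D_tB\,,\qquad\tc:=\kappa(1+\eta_x^2)^{-\frac32}\,.
\end{gather*}
For a variation $v=(\zeta,\chi)$ of $u$, let $\varphi:=\chi-B\zeta$ be the good unknown. The shape derivative formula, see \cite{Lan}, is
\begin{equation}\label{shape}
\di_u\big(G(\eta)\psi\big)[v]=G(\eta)\varphi-(V\zeta)_x\,.
\end{equation}

\begin{lemma}\label{lin}{\bf (Linearized equations)}
If $\pa_tv=\di X(u)v+f$, with $f=(f^{(1)},f^{(2)})$, then
\begin{equation}\label{lineq}
\begin{aligned}
\zeta_t+(V_\gamma\zeta)_x&=G(\eta)\varphi+f^{(1)}\,,\\
D_t\varphi+a\zeta-(\tc\zeta_x)_x&=\gamma\pa_x^{-1}G(\eta)\varphi+f^{(2)}-Bf^{(1)}\,,
\end{aligned}
\end{equation}
where the second equation holds up to a function of $t$ alone.
\end{lemma}

\begin{proof}
The first equation follows from \eqref{shape}. By \eqref{shape} again, the differential of $\frac12(1+\eta_x^2)B^2$ is $B(G(\eta)\varphi-V_x\zeta+\eta_x\chi_x)$. Using $\psi_x=V+B\eta_x$ we get, up to a function of $t$,
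\[
D_t\chi=-g\zeta+B\big(G(\eta)\varphi-(V_\gamma)_x\zeta\big)+(\tc\zeta_x)_x+\gamma\pa_x^{-1}G(\eta)\varphi+f^{(2)}\,.
\]
Subtract $D_t(B\zeta)=(D_tB)\zeta+B\big(G(\eta)\varphi-(V_\gamma)_x\zeta+f^{(1)}\big)$.
\end{proof}

\section{Stability of the high frequencies}\label{sec:high}

In this section $\kappa>0$ is arbitrary. We prove the following estimate.

\begin{proposition}\label{high}{\bf (High frequencies)}
For every $q\in\N$ there is $s_1$, and for every $s\ge s_1$ there are $R_0,M_0>0$, such that the following holds. Let $u\in C^0([0,T],\cH^{s-2})$ solve \eqref{Ham}, with $u(0)\in\cH^s$ and $\sup_t\|u(t)\|_{s-2}\le R\le R_0$. If $M\ge M_0$ and $T\le M^q$, then $u\in C^0([0,T],\cH^s)$ and
\begin{equation}\label{highest}
\sup_t\|u(t)\|_s^2\lesssim\|u(0)\|_s^2+\sup_t\|\Pi_Mu(t)\|_s^2+R^2M^{-2}\,.
\end{equation}
\end{proposition}

The proof takes up the whole section. We first construct the test functions.

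\subsection{WKB solutions}

Let $P_n$ be the projector on the (positive) frequencies $n/2\le j\le2n$.

\begin{lemma}\label{WKB}{\bf (Test functions)}
For every $\rho\in\N$ there are $\sigma_*,R_*,n_*>0$ with the following property. Let $u\in C^0([0,T],\cH^{\sigma_*})$ solve \eqref{Ham}, with $\sup_t\|u(t)\|_{\sigma_*}\le R\le R_*$. For each integer $n\ge n_*$ with $n^\rho\ge T$, and each of the two values $\nu=\pm\sqrt n$, there is a function
\begin{equation}\label{w}
w_\nu(t,x)=n\,\Gamma_\nu(t)\begin{pmatrix}-\sqrt\kappa\,\nu\,(1+\alpha_1(t,x,\nu^{-1}))\\ \ii\,(1+\alpha_2(t,x,\nu^{-1}))\end{pmatrix}e^{\ii(nx+n\phi_0(t,x)+\nu\phi_1(t,x))}
\end{equation}
such that, for $t\in[0,T]$:
\begin{itemize}
\item[(i)] $|\Gamma_\nu|\sim1$. The functions $\phi_0,\phi_1,\alpha_1,\alpha_2$ are periodic in $x$ and are the same for all $\nu$. The functions $\phi_0,\phi_1$ are real and $|\pa_x\phi_0|+|\pa_x\phi_1|\lesssim R$. Each $\alpha_l(t,x,\cdot)$ is bounded in $C^4([-1,1])$, uniformly in $(t,x)$, and $|\alpha_l(t,x,0)|\lesssim R$.
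\item[(ii)] $\|({\rm Id}-P_n)w_\nu\|_{L^2}\lesssim n^{-\rho}$.
\item[(iii)] If $v\in C^1([0,T],\cH^3)$ and $f:=\pa_tv-\di X(u)v$, then
\[
\Big|\frac{\di}{\di t}\la v,w_\nu\ra-\la f,w_\nu\ra\Big|\lesssim n^{-\rho}\|v\|_3\,.
\]
\end{itemize}
\end{lemma}

\begin{proof}
{\sc Step 1: a scalar equation.}
Replacing $G(\eta)$ by $D$ in \eqref{lineq} leads to the differential operator
\[
\cL(\zeta,\varphi):=\big(\zeta_t+(V_\gamma\zeta)_x+\ii\varphi_x\,,\ D_t\varphi+\ii\gamma\varphi+a\zeta-(\tc\zeta_x)_x\big)\,.
\]
To a complex function $\theta(t,x)$ we associate
\[
p=(p_1,p_2):=(\gamma\theta-\ii D_t\theta,\ \theta_x)\,,\qquad
\cP\theta:=-\ii D_t^2\theta+\gamma D_t\theta-a\theta_x+(\tc\theta_{xx})_x\,.
\]
Then $D_tp_1-ap_2+(\tc\,\pa_xp_2)_x=\cP\theta$ and $\pa_tp_2+(V_\gamma p_2)_x+\ii\gamma p_2-\ii\pa_xp_1=0$. Integrating by parts we obtain, for all complex $\zeta,\varphi$,
\begin{equation}\label{Lag}
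\frac{\di}{\di t}\la(\zeta,\varphi),p\ra=\la\cL(\zeta,\varphi),p\ra+\la\zeta,\cP\theta\ra\,.
\end{equation}
Moreover $\cL(\theta_x,\ii D_t\theta)=(0,-\cP\theta)$. With this choice of $(\zeta,\varphi)$, identity \eqref{Lag} becomes
\begin{equation}\label{Q}
\frac{\di Q}{\di t}=2\ii\,{\rm Im}\la\theta_x,\cP\theta\ra\,,\qquad
Q:=2\ii\,{\rm Re}\la\theta_x,D_t\theta\ra+\gamma\la\theta_x,\theta\ra\,.
\end{equation}

\noindent{\sc Step 2: the phase.}
Call a map $u\mapsto F(u)$ \emph{regular} if there is $d\ge0$ such that $F$ is analytic from $\cH^{\sigma+d}$ to $H^\sigma(\T,\C)$ for every $\sigma\ge3$. Regular maps are stable under sums, products, $\pa_x$, $\pa_x^{-1}$ and $\la\cdot\ra_x$. They are also stable under $\pa_t$, because along solutions $\pa_tF(u)=\di F(u)X(u)$, which is regular by Lemma \ref{X}. In particular $B,V_\gamma,a,\tc$ are regular.

Let $\ell:=2\rho+5$. We look for $\theta=e^{\ii S}$ with
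\[
S:=\nu^2x+\sum_{j=0}^\ell\nu^{2-j}\phi_j(t,x)-\sum_{j=0}^\ell\nu^{3-j}\int_0^t\mu_j(t')\,\di t'\,,
\]
where $\phi_j$ is periodic in $x$. A direct computation gives
\begin{equation}\label{eik}
-\ii e^{-\ii S}\cP e^{\ii S}=(D_tS)^2-\tc S_x^3+\Big[\gamma D_tS-\ii D_t^2S-aS_x+\ii(\tc S_x^2)_x+\ii\tc S_xS_{xx}+(\tc S_{xx})_x\Big].
\end{equation}
Setting $\tk:=1+\pa_x\phi_0$, we have
\[
S_x=\nu^2\tk+\nu\,\pa_x\phi_1+\dots\,,\qquad D_tS=-\nu^3\mu_0+\nu^2(\pa_t\phi_0+V_\gamma\tk-\mu_1)+\dots\,.
\]
Thus \eqref{eik} is a Laurent polynomial in $\nu$ of degree at most $6$, and the bracket has degree at most $4$. The coefficient of $\nu^6$ is $\mu_0^2-\tc\tk^3$. It vanishes for
\[
\tk:=\tc^{-\frac13}/\la\tc^{-\frac13}\ra_x\,,\qquad\phi_0:=\pa_x^{-1}(\tk-1)\,,\qquad\mu_0:=\la\tc^{-\frac13}\ra_x^{-\frac32}\,.
\]
For $1\le j\le\ell$ the coefficient of $\nu^{6-j}$ has the form
\[
2\mu_0\mu_j-3\tc\tk^2\pa_x\phi_j-r_j\,,
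\]
where $r_j$ is a polynomial in $V_\gamma,a,\tc$, in the $\mu_i,\phi_i$ with $i<j$, and in their derivatives. Since $\tc\tk^2=\mu_0^2/\tk$ and $\la\tk\ra_x=1$, this coefficient vanishes for
\[
\mu_j:=\frac{\la\tk r_j\ra_x}{2\mu_0}\,,\qquad\phi_j:=\frac1{3\mu_0^2}\,\pa_x^{-1}\big(\tk(2\mu_0\mu_j-r_j)\big)\,.
\]
By induction, $\mu_j$ and $\phi_j$ are regular maps of $u(t)$, independent of $\nu$. At $u=0$ every $r_j$ is constant in $x$, so that $\phi_j=0$; also $\mu_0=\sqrt\kappa$ there. Finally $\phi_0$ and $r_1=2\mu_0(\pa_t\phi_0+V_\gamma\tk)$ are real, and hence so is $\phi_1$.

Only finitely many regular maps occur in this construction. We fix $\sigma_*$ large and $R_*$ small so that all of them are bounded in $C^{\rho+3}(\T)$, the $\phi_j$ and $\mu_0-\sqrt\kappa$ are $O(R)$ in that norm, and $\cR(\eta)$ is bounded from $H^1$ to $H^{\rho+2}$. Then, pointwise,
\begin{equation}\label{res}
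|\cP\theta|\lesssim|\nu|^{5-\ell}|\theta|=n^{-\rho}|\theta|\,.
\end{equation}

\noindent{\sc Step 3: absence of growth.}
Write $\theta=\Gamma_\nu(t)\,b\,e^{\ii(nx+n\phi_0+\nu\phi_1)}$, where
\[
\Gamma_\nu:=\exp\Big(-\ii\sum_{j=0}^\ell\nu^{3-j}\int_0^t\mu_j\Big)\,,\qquad b:=\exp\Big(\ii\sum_{j=2}^\ell\nu^{2-j}\phi_j\Big)=1+O(R)\,.
\]
The $\mu_j$ need not be real, so we use \eqref{Q} to control $\Gamma_\nu$. Up to relative errors $O(R+|\nu|^{-1})$ we have $S_x=\nu^2$ and $D_tS=-\sqrt\kappa\,\nu^3$. Hence $|Q|\sim|\nu|^5|\Gamma_\nu|^2$ for $R_*$ small and $n_*$ large. By \eqref{Q} and \eqref{res},
\[
\Big|\frac{\di Q}{\di t}\Big|\lesssim n^{1-\rho}|\Gamma_\nu|^2\lesssim n^{-\rho}|Q|\,.
\]
Since $T\le n^\rho$ and $\Gamma_\nu(0)=1$, Gronwall's lemma gives $|\Gamma_\nu|\sim1$ on $[0,T]$.

\smallskip
\noindent{\sc Step 4: conclusion.}
Define $w_\nu:=(p_1-Bp_2,\,p_2)$. It has the form \eqref{w}, with
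\[
1+\alpha_1=-\frac{(\gamma+D_tS-\ii BS_x)\,b}{\sqrt\kappa\,\nu^3}\,,\qquad1+\alpha_2=\frac{S_x\,b}{\nu^2}\,.
\]
These are entire functions of $\nu^{-1}$. Their values at $\nu^{-1}=0$ are $\mu_0e^{\ii\phi_2}/\sqrt\kappa$ and $\tk e^{\ii\phi_2}$, both $1+O(R)$. This proves (i).

Each of $p_1,p_2,Bp_2$ is the product of an amplitude of size $O(n^{3/2})$ in $C^{\rho+2}(\T)$ and of $e^{\ii n\Psi}$, where $\Psi:=x+\phi_0+\phi_1/\nu$ is real and $|\Psi_x-1|\le1/4$. If $j\notin[n/2,2n]$ then $|n\Psi_x-j|\gtrsim n+|j|$. After $\rho+2$ integrations by parts, the $j$-th Fourier coefficient is $O(n^{3/2}(n+|j|)^{-\rho-2})$. This proves (ii), and also $\|({\rm Id}-P_n)p\|_{L^2}\lesssim n^{-\rho}$.

To prove (iii), let $v=(\zeta,\chi)$ and $\varphi=\chi-B\zeta$, so that $\la v,w_\nu\ra=\la(\zeta,\varphi),p\ra$. By Lemma \ref{lin},
\[
\cL(\zeta,\varphi)=\big(f^{(1)},f^{(2)}-Bf^{(1)}\big)+\big(e,\gamma\pa_x^{-1}e\big)+\big(0,\beta(t)\big)\,,\qquad e:=(G(\eta)-D)\varphi\,,
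\]
for some function $\beta(t)$. Insert this in \eqref{Lag}. The first term gives $\la f,w_\nu\ra$. The third gives zero, since $p_2$ has zero mean. For the second, $\|e\|_{L^2}\lesssim\|v\|_3$ and
\[
\|P_ne\|_{L^2}=\|P_n\cR(\eta)\varphi\|_{L^2}\lesssim n^{-\rho-2}\|v\|_3\,.
\]
Splitting $p=P_np+({\rm Id}-P_n)p$, we see that its contribution is $O(n^{-\rho}\|v\|_3)$. By \eqref{res}, the same bound holds for $\la\zeta,\cP\theta\ra$.
\end{proof}

\subsection{An approximate Parseval identity}

The next lemma is a form of the usual $TT^*$ estimate for Fourier integral operators.

\begin{lemma}\label{Par}{\bf (Approximate Parseval identity)}
Let $\lambda\ge1$ and $0<\delta\le1/2$. Let $\Theta(x,\xi)\in\R$ and $a_1(x,\xi),a_2(x,\xi)\in\C$ be periodic in $x$ and satisfy
\[
|\pa_\xi^j\pa_x\Theta|\le\delta\lambda^{1-j}\,,\qquad|\pa_\xi^ja_l|\le\delta\lambda^{-j}\,,\qquad0\le j\le4\,,\quad\lambda/2\le\xi\le4\lambda\,.
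\]
Set $e_n^l:=(1+a_l(x,n))\,e^{\ii(nx+\Theta(x,n))}/\sqrt{2\pi}$. Then, for $m\in C_c^\infty((\frac12,4))$ and $l,l'\in\{1,2\}$,
\[
\Big|\sum_nm\Big(\frac n\lambda\Big)\Big(\la f,e_n^l\ra\overline{\la\tilde f,e_n^{l'}\ra}-f_n\overline{\tilde f_n}\Big)\Big|\le C_m\,\delta\,\|f\|_{L^2}\|\tilde f\|_{L^2}\,.
\]
\end{lemma}

\begin{proof}
Replace $\Theta,a_1,a_2$ by $\tau\Theta,\tau a_1,\tau a_2$, with $\tau\in[0,1]$. We must compare the sums $\sum_nm(n/\lambda)\la f,e_n^l\ra\overline{\la\tilde f,e_n^{l'}\ra}$ at $\tau=1$ and at $\tau=0$. By Poisson summation, this sesquilinear form has kernel $\sum_{k\in\Z}K_\tau(x+2\pi k,x')$, where, for $x,x'\in\R$,
\begin{gather*}
K_\tau(x,x'):=\frac\lambda{2\pi}\int m(\xi)\big(1+\tau a_{l'}(x,\lambda\xi)\big)\overline{\big(1+\tau a_l(x',\lambda\xi)\big)}\,e^{\ii\lambda(x-x')(\xi+\tau\widetilde\Theta(\xi))}\,\di\xi\,,\\
\widetilde\Theta(\xi):=\frac{\Theta(x,\lambda\xi)-\Theta(x',\lambda\xi)}{\lambda(x-x')}\,.
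\end{gather*}
The function $\widetilde\Theta$ and its first four derivatives are bounded by $\delta$. In particular $1+\tau\widetilde\Theta'\ge1/2$. Differentiating the integrand in $\tau$ produces an amplitude of size $O(\delta(1+\lambda|x-x'|))$ in $C^3$. Three integrations by parts give
\[
|\pa_\tau K_\tau(x,x')|\le C_m\,\delta\,\lambda\,(1+\lambda|x-x'|)^{-2}\,.
\]
Integrate in $\tau$ and apply Schur's test.
\end{proof}

\subsection{Proof of Proposition \ref{high}}

We use Lemma \ref{WKB} with $\rho:=q+7$, and we set $s_1:=\max(\sigma_*+2,\rho+8)$. Let $\Delta_\lambda$ and $\wD_\lambda$ be the projectors on $\lambda\le|j|<2\lambda$ and on $\lambda/4\le|j|<8\lambda$. In Steps 1 and 2 we fix $\lambda\ge M$, and $n$ ranges over the integers in $(\lambda/2,4\lambda)$. Then $P_n\wD_\lambda=P_n$. For $M_0$ large we also have $n\ge n_*$ and $n^\rho\ge\lambda^q\ge T$.

\smallskip
\noindent{\sc Step 1: almost conserved quantities.}
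Let $L:=\lambda^{1-1/s}$, so that $L\le\lambda/5$ for $M_0$ large. Set
\[
v:=\Pi_L^\perp u\,,\qquad f:=\pa_tv-\di X(u)v=\Pi_L^\perp X(u)-\di X(u)v\,.
\]
Since $\|u\|_{s-2}+\|X(u)\|_{s-\frac72}\lesssim R$, we have
\[
\|v\|_3+\|f\|_{\frac32}\lesssim RL^{5-s}\le R\lambda^{6-s}\,.
\]
At frequencies of order $\lambda$ the function $f$ is much smaller. Indeed, Taylor's formula gives $X(u)-\di X(u)v=X(\Pi_Lu)+O(\|v\|_3^2)$ in $\cH^{3/2}$. Hence, by \eqref{exp} with $\Lambda=\lambda/5$,
\[
\|\wD_\lambda f\|_{\frac32}\lesssim R\,2^{-\lambda^{1/s}/5}+R^2\lambda^{12-2s}\lesssim R\lambda^{12-2s}\,.
\]
Now $\|w_\nu\|_{L^2}\lesssim\lambda^{3/2}$, so properties (ii) and (iii) of Lemma \ref{WKB} yield
\[
\Big|\frac{\di}{\di t}\la v,w_\nu\ra\Big|\lesssim R\lambda^{\frac32+12-2s}+R\lambda^{6-s-\rho}\lesssim R\lambda^{-s-1-q}\,.
\]
By (ii), $\la v,w_\nu\ra$ differs from $\la\wD_\lambda u,w_\nu\ra=\la\wD_\lambda v,w_\nu\ra$ by $O(R\lambda^{6-s-\rho})$. Since $T\le\lambda^q$, we conclude that
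\begin{equation}\label{cons}
\big|\la\wD_\lambda u(t),w_\nu(t)\ra-\la\wD_\lambda u(0),w_\nu(0)\ra\big|\lesssim R\lambda^{-s-1}\,,\qquad0\le t\le T\,.
\end{equation}

\noindent{\sc Step 2: comparison with the Sobolev norm.}
Fix $m\in C_c^\infty((\frac12,4))$ with $0\le m\le1$ and $m=1$ on $[1,2]$. For a real pair $U=(\zeta,\chi)$ with $\wD_\lambda U=U$, define the seminorm
\[
\cN_t(U)^2:=\sum_n\sum_{\nu=\pm\sqrt n}m\Big(\frac n\lambda\Big)\,n^{-\frac52}\,|\la U,w_\nu(t)\ra|^2\,.
\]
For each sign, Lemma \ref{WKB}(i) shows that $\Theta=\xi\phi_0\pm\sqrt\xi\,\phi_1$ and $a_l=\alpha_l(t,x,\pm\xi^{-1/2})$ satisfy the assumptions of Lemma \ref{Par}, with $\delta:=C(R+M^{-1/2})$. Let $e^l_{n,\pm}$ be the corresponding functions. By \eqref{w} and $|\Gamma_\nu|\sim1$, the quantity $\cN_t(U)^2$ is comparable to
\[
\sum_\pm\sum_nm\Big(\frac n\lambda\Big)\Big|\pm\sqrt\kappa\,n^{\frac14}\la\zeta,e^1_{n,\pm}\ra+\ii\,n^{-\frac14}\la\chi,e^2_{n,\pm}\ra\Big|^2\,.
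\]
Expand the square and apply Lemma \ref{Par} to $\lambda^{1/4}\zeta$ and $\lambda^{-1/4}\chi$, with the weights $\xi^{1/2}m$, $m$ and $\xi^{-1/2}m$. The main parts of the cross terms cancel between the two signs, and the last sum equals
\[
2\sum_nm\Big(\frac n\lambda\Big)\big(\kappa n^{\frac12}|\zeta_n|^2+n^{-\frac12}|\chi_n|^2\big)+O\big(\delta\|U\|_0^2\big)\,.
\]
As $U$ is real, its positive frequencies determine its norm. Therefore
\[
\cN_t(U)^2\lesssim\|U\|_0^2\,,\qquad\|\Delta_\lambda U\|_0^2\lesssim\cN_t(U)^2+\delta\|U\|_0^2\,.
\]
On the other hand \eqref{cons} gives $\cN_t(\wD_\lambda u(t))\le\cN_0(\wD_\lambda u(0))+CR\lambda^{-s-1}$. Combining these inequalities and multiplying by $\lambda^{2s}$, we get
\begin{equation}\label{block}
\|\Delta_\lambda u(t)\|_s^2\lesssim\|\wD_\lambda u(0)\|_s^2+\delta\|\wD_\lambda u(t)\|_s^2+R^2\lambda^{-2}\,.
\end{equation}

\noindent{\sc Step 3: summation.}
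For $j\ge-2$ let $\lambda_j:=2^jM$ and $x_j:=\sup_t\|\Delta_{\lambda_j}u(t)\|_s^2$. The a priori bound gives $x_j\le R^2(2\lambda_j)^4$. Both $x_{-2}$ and $x_{-1}$ are at most $\sup_t\|\Pi_Mu(t)\|_s^2$. Together with \eqref{block}, this gives
\[
x_j\le y_j+C\delta\sum_{i\ge-2,\ |i-j|\le2}x_i\,,\qquad j\ge-2\,,
\]
where $y_j\ge0$ and $\sum_jy_j$ is bounded by a constant times the right hand side of \eqref{highest}. Multiply by $\min(1,32^{j_0-j})$ and sum over $j$. All the sums are finite, because $x_j$ grows at most like $16^j$. If $R_0$ is small and $M_0$ is large, the last term is absorbed by the left hand side, uniformly in $j_0$. Letting $j_0\to\infty$ we obtain $\sum_jx_j\le2\sum_jy_j$.

This proves \eqref{highest}. It also shows that the dyadic series of $u(t)$ converges in $\cH^s$ uniformly in $t$, so $u$ is continuous with values in $\cH^s$. \qed

\section{Birkhoff normal form for the low frequencies}\label{sec:low}

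From now on $\kappa$ lies outside the null set $\cK$ of Theorem \ref{nr}. The result of this section is the following.

\begin{proposition}\label{low}{\bf (Low frequencies)}
For every integer $r\ge3$ there is $A\ge1$, and for every $s\ge5$ there is $R_0>0$, such that the following holds. If $u\in C^0([0,T],\cH^{s-2})$ solves \eqref{Ham} and $\sup_t\|u(t)\|_{s-2}\le R\le R_0$, then for all $M\ge1$
\begin{equation}\label{lowest}
\sup_t\|\Pi_Mu(t)\|_s^2\lesssim\|\Pi_Mu(0)\|_s^2+M^AR^2\big(R+TR^{r-1}+TM^{-s}\big)\,.
\end{equation}
\end{proposition}

It is essential that $A$ does not depend on $s$.

\subsection{Approximate integrals}

For $j\in\Z\setminus\{0\}$ let $\tG(j):=|j|\tanh(\tth|j|)$, with $\tG(j):=|j|$ if $\tth=\infty$. The linear frequencies are
\begin{equation}\label{freq}
\Omega_j:=\omega_j+\frac\gamma2\frac{\tG(j)}j\,,\qquad\omega_j:=\sqrt{\tG(j)\Big(g+\kappa j^2+\frac{\gamma^2}4\frac{\tG(j)}{j^2}\Big)}\,.
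\end{equation}
We use the linear coordinates of \cite{Wh} and \cite[Section 2]{BFM}:
\begin{equation}\label{zj}
z_j:=\frac1{\sqrt2}\Big(m_j^{-1}\eta_j+\ii m_j\big(\psi-\tfrac\gamma2\pa_x^{-1}\eta\big)_j\Big)\,,\qquad m_j:=\Big(\frac{\tG(j)}{\omega_j}\Big)^{\frac12}\sim|j|^{-\frac14}\,.
\end{equation}
In these coordinates \eqref{Ham} reads $\dot z_j=-\ii\pa_{\bar z_j}H$, and the quadratic part of $H$ is $H_2=\sum_j\Omega_j|z_j|^2$. The \emph{super-actions} $J_n:=|z_n|^2+|z_{-n}|^2$ satisfy $\|\Pi_Mu\|_\sigma^2\sim\sum_{n\le M}n^{2\sigma}J_n$.

We now work on the finite dimensional range of $\Pi_L$. The restriction of $H$ to this space has Hamiltonian vector field $\Pi_LX$. We denote by $H_{\le r}$ its Taylor polynomial of degree $r$, and we set
\[
\{P,F\}:=-\ii\sum_{0<|j|\le L}\big(\pa_{z_j}P\,\pa_{\bar z_j}F-\pa_{\bar z_j}P\,\pa_{z_j}F\big)\,.
\]
Write $z_j^+:=z_j$ and $z_j^-:=\bar z_j$. A monomial $\mathfrak m=z_{j_1}^{\varsigma_1}\cdots z_{j_k}^{\varsigma_k}$ satisfies
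\begin{equation}\label{brackets}
\{\mathfrak m,H_2\}=-\ii\Big(\sum_i\varsigma_i\Omega_{j_i}\Big)\mathfrak m\,,\qquad
\{\mathfrak m,J_n\}=-\ii\Big(\sum_{i:\,|j_i|=n}\varsigma_i\Big)\mathfrak m\,.
\end{equation}
We call $\mathfrak m$ \emph{super-action preserving} if it commutes with every $J_n$.

\begin{lemma}\label{int}{\bf (Approximate integrals)}
For every $r\ge3$ there are $A_0,C_0>0$ such that, for all $1\le n\le L$, there is a polynomial $I_n$ of degree at most $r$ with the following properties:
\begin{itemize}
\item[(i)] $I_n-J_n$ contains only monomials of degree at least $3$, and $\{I_n,H_{\le r}\}$ only monomials of degree at least $r+1$;
\item[(ii)] the coefficients of $I_n$ and of $\{I_n,H_{\le r}\}$ are $O(L^{A_0})$;
\item[(iii)] every monomial of $I_n$ and of $\{I_n,H_{\le r}\}$ has two factors with indices $|j|\ge n/C_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Call a polynomial \emph{moderate} if its degree is bounded in terms of $r$, its monomials satisfy $\sum_i\varsigma_ij_i=0$, and its coefficients are $O(L^{A'})$ for some $A'$ depending only on $r$. Since $H$ is translation invariant and analytic on $\cH^3$, the polynomial $H_{\le r}$ is moderate. The bracket of two moderate polynomials is moderate.

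If $F$ is homogeneous of degree $k\ge3$, the Lie series $e^{{\rm ad}F}$, where ${\rm ad}F:=\{\cdot,F\}$, is an automorphism of the Poisson algebra of formal power series. Applied to a series starting with $H_2$, it leaves the terms of degree less than $k$ unchanged and adds $\{H_2,F\}$ to the term of degree $k$. By \eqref{brackets} and Theorem \ref{nr}, we can therefore choose successively moderate homogeneous polynomials $F_3,\dots,F_r$ such that all the monomials of degree at most $r$ in
\[
e^{{\rm ad}F_r}\cdots e^{{\rm ad}F_3}H_{\le r}
\]
are super-action preserving. The bracket of this series with $J_n$ has no terms of degree at most $r$. Let $I_n$ be the truncation at degree $r$ of $e^{-{\rm ad}F_3}\cdots e^{-{\rm ad}F_r}J_n$. Then (i) and (ii) hold.

Both polynomials in (iii) are obtained from $J_n$ by at most $r$ successive brackets with moderate polynomials, and have degree at most $2r$. Suppose that every monomial of $P$ has two factors with indices $|j|\ge\Lambda$. A bracket removes only one factor, so every monomial of $\{P,F\}$ retains one of these two. The relation $\sum_i\varsigma_ij_i=0$ then forces a second factor with $|j|\ge\Lambda/(2r)$. Induction proves (iii).
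\end{proof}

\subsection{Proof of Proposition \ref{low}}

Let $\sigma:=s-2$, $L:=M^4$, $n\le M$ and $z:=\Pi_Lu$. Then $|z_j|\lesssim R|j|^{-\sigma}$. The polynomials of Lemma \ref{int} have $O(L^{2r})$ monomials. Hence, with $A_1:=A_0+2r$,
\begin{gather*}
|I_n(z)-J_n(z)|\lesssim L^{A_1}n^{-2\sigma}R^3\,,\qquad|\{I_n,H_{\le r}\}(z)|\lesssim L^{A_1}n^{-2\sigma}R^{r+1}\,,\\
|\di I_n(z)[e]|\lesssim L^{A_1}R\,\min\big(n^{-2\sigma}\|e\|_\sigma,\|e\|_0\big)\,.
\end{gather*}
The function $z(t)$ solves
\[
\pa_tz=X_{H_{\le r}}(z)+e_1+e_2\,,\qquad e_1:=\Pi_LX(z)-X_{H_{\le r}}(z)\,,\quad e_2:=\Pi_L\big(X(u)-X(z)\big)\,,
\]
where the Hamiltonian vector field $X_{H_{\le r}}$ is the Taylor polynomial of degree $r-1$ of $\Pi_LX$. By Lemma \ref{X},
\[
\|e_1\|_\sigma\lesssim L^{\frac32}R^r\,,\qquad\|e_2\|_0\lesssim\|u-z\|_3\le L^{3-\sigma}R\,.
\]
Since $n^{2\sigma}L^{-\sigma}\le M^{-2\sigma}\le M^{-s}$, we obtain
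\[
n^{2\sigma}\Big|\frac{\di}{\di t}I_n(z)\Big|\lesssim L^{A_1+3}\big(R^{r+1}+R^2M^{-s}\big)\,.
\]
Integrating in time and returning from $I_n$ to $J_n$ gives
\[
n^{2\sigma}|J_n(z(t))-J_n(z(0))|\lesssim L^{A_1+3}R^2\big(R+TR^{r-1}+TM^{-s}\big)\,.
\]
Multiply by $n^4$ and sum over $n\le M$. This is \eqref{lowest}, with $A:=4(A_1+3)+5$. \qed

\section{Proof of Theorem \ref{main}}\label{sec:proof}

The system is invariant under $(\eta,\psi)(t,x)\mapsto(\eta,-\psi)(-t,-x)$, so we consider only $t\ge0$.
\\[1mm]
{\bf Choice of the parameters.}
Let $r:=N+3$ and let $A$ be given by Proposition \ref{low}. Fix an integer $q\ge2A(N+2)$ and let $s_1$ be given by Proposition \ref{high}. We set
\[
s_0:=\max(s_1,q,9)\,,\qquad M:=\e^{-1/(2A)}\,.
\]
Let $s\ge s_0$. Then $M^A=\e^{-1/2}$ and $M^s\ge M^q\ge\e^{-N-2}$. Let $k\ge4$ be the integer such that $s-\frac32<\frac34+\frac32k\le s$, and let $C_k\ge1$ be the constant of Proposition \ref{loc}.
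\\[1mm]
{\bf Bootstrap.}
Let $K\ge1$ be a constant to be chosen. Suppose that, for some integer $0\le T\le\e^{-N-1}$, we have a solution
\begin{equation}\label{boot}
u\in C^0([0,T],\cH^s)\,,\qquad\sup_{[0,T]}\|u(t)\|_s\le K\e\,.
\end{equation}
This is true for $T=0$. For $\e$ small, Proposition \ref{loc} extends $u$ to a solution in $C^0([0,T+1],\cH^{s-2})$ with $\|u(t)\|_{s-2}\le R:=C_kK\e$. We have
\[
T+1\le2\e^{-N-1}\le M^q\,,\qquad R+(T+1)R^{r-1}+(T+1)M^{-s}\le C(K)\,\e\,.
\]
Propositions \ref{high} and \ref{low} then give $u\in C^0([0,T+1],\cH^s)$ and
\[
\sup_{[0,T+1]}\|u(t)\|_s^2\le C_*^2\e^2+C(K)\big(\e^{\frac52}+\e^{2+\frac1A}\big)\,,
\]
where $C_*\ge1$ does not depend on $K$. Choose $K:=2C_*$ and then $\e_0$ small. Then \eqref{boot} holds with $T+1$ in place of $T$. By induction it holds for an integer $T>\e^{-N-1}$. Uniqueness is part of Proposition \ref{loc}. \qed

\appendix

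\section{Local existence}\label{app:loc}

The previous argument needs local existence only for a discrete set of Sobolev exponents. We prove it by estimating time derivatives, a classical device for free boundary problems, see e.g.\ \cite{CS}. Set $\sigma_k:=\frac34+\frac32k$ and $|u|_k:=\|u\|_{\sigma_k}$. Thus $|\cdot|_0$ is the norm of the energy space $H^1\times H^{1/2}$.

\begin{proposition}\label{loc}{\bf (Local existence and uniqueness)}
For every integer $k\ge4$ there is $C_k\ge1$ such that, if $|u_0|_k$ is small enough, \eqref{Ham} has a solution on $[0,1]$ with $u(0)=u_0$ and $\sup_t|u(t)|_k\le C_k|u_0|_k$. This solution is continuous in $\cH^\sigma$ for every $\sigma<\sigma_k$.

Two solutions in $C^0([0,T],\cH^{\sigma_3})$ with the same initial datum coincide, provided that one of them stays small in $\cH^{\sigma_3}$.
\end{proposition}

\begin{proof}
{\sc Step 1: multilinear estimates.}
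The symplectic form $\cW(v,v'):=\la J_\gamma^{-1}v,v'\ra$ identifies $\cH^{-\sigma}$ with the dual of $\cH^\sigma$, and
\begin{equation}\label{sym}
\cW\big(\di^lX(u)[v_1,\dots,v_l],v_0\big)=\di^{l+1}H(u)[v_0,v_1,\dots,v_l]\,.
\end{equation}
We claim that, for integers $l\ge1$ and $b\ge0$, with $b^*:=\max(b,2)$ and $|u|_{b^*}$ small,
\begin{equation}\label{multi}
\big|\di^lX(u)[v_1,\dots,v_l]\big|_{b-1}\lesssim|v_1|_b\prod_{i\ge2}|v_i|_{b^*}\,.
\end{equation}
For $b\ge2$ this is Lemma \ref{X}. In particular, as an operator in $v_1$, the expression $\di^lX(u)[v_1,\dots,v_l]$ maps $\cH^{\sigma_2}$ to $\cH^{\sigma_1}$. Since \eqref{sym} is symmetric in $v_0,v_1$, it also maps $\cH^{-\sigma_1}$ to $\cH^{-\sigma_2}$. Interpolation gives the cases $b=0,1$.

\smallskip
\noindent{\sc Step 2: the linearized energy.}
Let $E:=\di^2H(u)[w,w]$. At $u=0$ this form is comparable to $|w|_0^2$. By \eqref{sym} and \eqref{multi} the same holds for $|u|_2$ small. Let $\Pi$ be either $\Pi_L$ or the identity, and suppose that $w=\Pi w$ solves $\pa_tw=\Pi(\di X(u)w+F)$. Since $\cW$ is antisymmetric,
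\[
\di^2H(u)[w,\Pi\,\di X(u)w]=\cW\big(\Pi\,\di X(u)w,\Pi\,\di X(u)w\big)=0\,.
\]
Hence \eqref{sym} and \eqref{multi} give
\begin{equation}\label{en}
\Big|\frac{\di E}{\di t}\Big|\lesssim|\pa_tu|_2|w|_0^2+|w|_0|F|_0\,.
\end{equation}

\noindent{\sc Step 3: existence.}
Consider the Galerkin system $\pa_tu=\Pi_LX(u)$, $u(0)=\Pi_Lu_0$, for as long as $|u|_k$ is small. The derivatives $u^{(j)}:=\pa_t^ju$ satisfy, for $j\ge1$,
\[
u^{(j+1)}=\Pi_L\big(\di X(u)u^{(j)}+F_j\big)\,.
\]
Here $F_j$ is a linear combination of terms $\di^lX(u)[u^{(j_1)},\dots,u^{(j_l)}]$ with $l\ge2$, $j_1\ge\dots\ge j_l\ge1$ and $\sum_ij_i=j$. The operator $\cA:=\di X(0)$ commutes with $\Pi_L$ and is an isomorphism $\cH^\sigma\to\cH^{\sigma-3/2}$ for all $\sigma$. We claim that, uniformly in $L$,
\begin{equation}\label{ell}
|u^{(j)}-\cA^ju|_{k-j}\lesssim|u|_k^2\,,\qquad|F_j|_{k-j}\lesssim|u|_k^2\,,\qquad1\le j\le k\,.
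\end{equation}
For $j=1$ this follows from Lemma \ref{X} and $F_1=0$. Let $j\ge2$ and assume \eqref{ell} for smaller indices, so that $|u^{(i)}|_{k-i}\lesssim|u|_k$ for $i<j$. Write
\[
u^{(j)}-\cA^ju=\cA\big(u^{(j-1)}-\cA^{j-1}u\big)+\Pi_L\big(\di X(u)-\cA\big)u^{(j-1)}+\Pi_LF_{j-1}\,.
\]
The first bound follows, using \eqref{multi} with $l=2$ for the middle term. The second follows from \eqref{multi} with $b=k-j+1$, because $j_i\le j-1$ for all $i$, and $j_i\le k/2\le k-2$ for $i\ge2$.

Take $w=u^{(k)}$. By \eqref{ell} we have $E\sim|u|_k^2$, and \eqref{en} gives $|\di E/\di t|\lesssim E^{3/2}$. For small data, the Galerkin solutions therefore exist on $[0,1]$ and satisfy $|u|_k\le C_k|u_0|_k$. By Ascoli's theorem, a subsequence converges in $C^0([0,1],\cH^\sigma)$ for all $\sigma<\sigma_k$. The limit solves \eqref{Ham} and obeys the same bound.

\smallskip
\noindent{\sc Step 4: uniqueness.}
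By continuity it is enough to consider an interval on which both solutions $u,u'$ are small in $\cH^{\sigma_3}$. The difference $w:=u'-u$ solves $\pa_tw=\di X(u)w+F$. By \eqref{multi} and interpolation, $|F|_0\lesssim|w|_1|w|_2\lesssim|w|_0|w|_3$. Thus \eqref{en} gives $|\di E/\di t|\lesssim E$, and $w=0$.
\end{proof}

\section{Non-resonance conditions}\label{app:nr}

The following statement is the counterpart of the non-resonance theorem of \cite{BMM}, which is proved there with subanalytic geometry. We use the elementary Vandermonde argument, as in \cite{Bam1}.

\begin{theorem}\label{nr}{\bf (Non-resonance)}
Fix $g>0$, $\tth\in(0,+\infty]$ and $\gamma\in\R$. There is a null set $\cK\subset(0,+\infty)$ such that, for every $\kappa\notin\cK$ and $r\in\N$, there is $c>0$ for which
\[
\Big|\sum_{i=1}^k\varsigma_i\Omega_{j_i}\Big|\ge cL^{-\tau}\,,\qquad\tau:=r(4r+5)\,,
\]
whenever $k\le r$, $0<|j_i|\le L$, and $z_{j_1}^{\varsigma_1}\cdots z_{j_k}^{\varsigma_k}$ is not super-action preserving.
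\end{theorem}

\begin{proof}
It suffices to treat a fixed $r$, with $\kappa$ in a compact interval $\mathcal I\subset(0,+\infty)$ and $L\in\N$. By \eqref{freq} and \eqref{brackets}, the sum has the form
\[
f(\kappa)=c_0+\sum_{i=1}^pc_i\,\omega_{n_i}(\kappa)\,,\qquad1\le p\le r\,,\quad1\le n_1<\dots<n_p\le L\,,
\]
where $c_0$ does not depend on $\kappa$ and $1\le|c_i|\le r$ for $i\ge1$. Moreover
\[
\omega_n=n\sqrt{\tG(n)}\,\sqrt{\kappa+d_n}\sim n^{\frac32}\,,\qquad d_n:=\frac g{n^2}+\frac{\gamma^2\tG(n)}{4n^4}\,.
\]
Both terms of $d_n$ are non-increasing in $n$, so $d_n-d_{n'}\ge gL^{-3}$ for $n<n'\le L$. Hence the numbers $y_i:=(\kappa+d_{n_i})^{-1}$ are of order $1$ and have mutual distances $\gtrsim L^{-3}$. For $l\ge1$,
\[
f^{(l)}(\kappa)=C_l\sum_{i=1}^pc_i\,\omega_{n_i}y_i^l\,,\qquad C_l\ne0\,.
\]
At a given $\kappa$, expand $y\prod_{i<p}(y-y_i)=\sum_{l=1}^p\beta_ly^l$. The $\beta_l$ are bounded, and
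\[
\sum_{l=1}^p\frac{\beta_l}{C_l}f^{(l)}(\kappa)=c_p\,\omega_{n_p}y_p\prod_{i<p}(y_p-y_i)\,.
\]
Therefore, everywhere on $\mathcal I$,
\[
\max_{1\le l\le p}|f^{(l)}|\gtrsim n_p^{\frac32}L^{-3r}\,,\qquad\max_{1\le l\le p+1}|f^{(l)}|\lesssim n_p^{\frac32}\,.
\]
So $\mathcal I$ is a union of $O(L^{3r})$ intervals, on each of which $|f^{(l)}|\gtrsim L^{-3r}$ for one fixed $l$ with $1\le l\le r$.

On such an interval, suppose that the set $\{|f|\le L^{-\tau}\}$ has measure $\mu>0$. It contains $l+1$ points with mutual distances $\gtrsim\mu$. The divided difference of $f$ at these points is a value of $f^{(l)}/l!$. This gives $L^{-3r}\lesssim L^{-\tau}\mu^{-l}$, and so $\mu\lesssim L^{3-\tau/r}$.

There are $O(L^r)$ functions $f$. The set of $\kappa\in\mathcal I$ for which one of them satisfies $|f(\kappa)|\le L^{-\tau}$ thus has measure $O(L^{4r+3-\tau/r})=O(L^{-2})$. By the Borel-Cantelli lemma, for almost every $\kappa$ there is $L_0$ such that the claim holds with $c=1$ for all $L\ge L_0$. It then holds for all $L\ge1$ with $c=L_0^{-\tau}$.
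\end{proof}

\end{document}
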